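\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[Non-local self-improvement by a geometric series]{Non-local self-improving properties:\\ A proof by geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global self-improvement theorem of Auscher--Bortz--Egert--Saari for non-local elliptic equations with measurable complex kernels is proved by summing a geometric series. The argument rests on two elementary bounds, in weighted $L^1$ and $L^2$, for the orthogonal projection onto the differences $u(x+h)-u(x)$. It needs no Gehring lemma, no Besov space theory and no abstract stability theorem. The same series yields their result on parabolic equations.
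\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<1$ and let $\cL_{\alpha,A}$ be the operator associated with the form
\begin{equation}\label{eq:form}
\cE_{\alpha,A}(u,\phi):=\iint_{\R^n\times\R^n}A(x,y)\frac{(u(x)-u(y))\,\overline{(\phi(x)-\phi(y))}}{|x-y|^{n+2\alpha}}\,dx\,dy,
\end{equation}
where $A$ is measurable, complex valued, and satisfies
\begin{equation}\label{eq:ellip}
0<\lambda\le\operatorname{Re}A\le|A|\le\lambda^{-1}\qquad\text{almost everywhere.}
\end{equation}
For suitable $f$, solutions $u\in W^{\alpha,2}(\R^n)$ of $\cL_{\alpha,A}u=f$ belong to $W^{s,p}(\R^n)$ for some $s>\alpha$ and $p>2$. The gain in integrability goes back to Bass and Ren \cite{BR}, and the gain in differentiability to Kuusi, Mingione and Sire \cite{KMS}. Auscher, Bortz, Egert and Saari proved a global version in which $(s,p)$ is matched exactly to the data \cite[Thm.~4.6]{ABES}. The aim of this note is a simpler proof of that theorem, restated as Theorem~\ref{thm:main} below.

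Three methods have been used so far. The first combines reverse H\"older inequalities with a Gehring lemma \cite{BR,KMS}. The second relies on commutator estimates obtained from Littlewood--Paley theory \cite{Sch,LS}. The third, which is the shortest known to us, is that of \cite{ABES}; it was recently carried over to bounded domains in \cite{MS}. It identifies $W^{s,p}$ with a Besov space, computes the complex interpolation spaces of this scale and of its dual with uniform constants, applies \v{S}ne\u{\i}berg's stability theorem \cite{Sn}, and invokes a further result to see that the inverses are consistent.

Our argument takes place in Lebesgue spaces. Put $Du(x,h):=u(x+h)-u(x)$ and $a(x,h):=A(x+h,x)$, and let $P$ be the orthogonal projection in $L^2(|h|^{-n-2\alpha}dx\,dh)$ onto the closure of the range of $D$. Then
\begin{equation}\label{eq:fixed}
Du=P\big((1-\lambda^3a)Du\big)+\lambda^3P(aDu).
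\end{equation}
The last term is determined by $\cL_{\alpha,A}u$, and $\|1-\lambda^3a\|_\infty<1$. So \eqref{eq:fixed} can be iterated in every weighted $L^p$ space on which the norm of $P$ is close to one.

This scheme is the classical one of Bojarski \cite{Bo} and Meyers \cite{Me}; see also Gr\"oger \cite{Gr}. For second order equations the projection is a singular integral. Our main observation is that the non-local projection is not. Its kernel is a convolution of two integrable functions, so that $P$ is bounded on weighted $L^1$ by Young's inequality. On weighted $L^2$ the Cauchy--Schwarz inequality gives an explicit bound, which tends to one as $s\to\alpha$. The Riesz--Thorin theorem does the rest.

Two further ingredients are borrowed. From \cite{ABES} we take the splitting $2\alpha=s+s'$ of the order between solution and test function. Differences of Riesz kernels were used for these equations in \cite{Sch} and \cite{YLKS}. The latter paper proves estimates in Bessel potential spaces for \emph{almost constant} $A$ by means of Calder\'on--Zygmund theory. We have not found the present treatment of general $A$ in the literature.

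The core of the proof is Section~\ref{sec:proj}. Section~\ref{sec:ell} estimates the data and completes it. In Section~\ref{sec:par} we reuse the series to obtain the parabolic result \cite[Thm.~6.3]{ABES}.

\section{Notation}

Functions are complex valued and $n\ge2$. We write $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$; functions of $(x,h)$ are transformed in $x$ only. For a smoothness index $\sigma$ we put $\sigma':=2\alpha-\sigma$, and for an integrability index $m$ we let $m'$ be the H\"older conjugate. Implicit constants depend at most on $\lambda,n,\alpha,\beta,s,p$.

For $F$ on $\R^n\times\R^n$ and $1\le m<\infty$ let
\[
\nn{F}_{\sigma,m}:=\big\||h|^{-\sigma}F\big\|_{L^m(\mu)},\qquad d\mu:=\frac{dx\,dh}{|h|^n}.
\]
For $0<\sigma<1$ the Gagliardo semi-norm is $[u]_{\sigma,m}:=\nn{Du}_{\sigma,m}$, and $W^{\sigma,m}(\R^n)$ is normed by $\|u\|_{\sigma,m}:=(\|u\|_m^m+[u]_{\sigma,m}^m)^{1/m}$. Let $\cH$ be the Hilbert space of all $F$ with $\nn{F}_{\alpha,2}<\infty$. Its inner product is
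\[
\langle F,G\rangle:=\iint F\,\overline G\,\frac{dx\,dh}{|h|^{n+2\alpha}},\qquad\text{so that}\qquad\cE_{\alpha,A}(u,\phi)=\langle aDu,D\phi\rangle.
\]
Let $\cT$ be the space of bounded measurable functions with compact support in $\R^n\times(\R^n\setminus\{0\})$. By H\"older's inequality in $L^p(\mu)$ and its converse, for $F\in\cH$ and $1<p<\infty$,
\begin{equation}\label{eq:dual}
\nn{F}_{s,p}=\sup\big\{|\langle F,G\rangle|:G\in\cT,\ \nn{G}_{s',p'}\le1\big\},
\end{equation}
whether or not the two sides are finite.

Let $e_h(\xi):=e^{2\pi ih\cdot\xi}-1$, so that $\widehat{Du}=e_h\hat u$. For $0<\sigma<1$, a rotation and a dilation give
\begin{equation}\label{eq:c}
\int|e_h(\xi)|^2\frac{dh}{|h|^{n+2\sigma}}=c_\sigma|\xi|^{2\sigma},
\end{equation}
where $c_\sigma>0$ is a smooth function of $\sigma$. Let $R_\sigma$ be the Riesz kernel, that is, the positive multiple of $|x|^{\sigma-n}$ with Fourier transform $|\xi|^{-\sigma}$. The difference $K_{\sigma,h}:=R_\sigma(\cdot+h)-R_\sigma$ is locally integrable and $O(|x|^{\sigma-1-n})$ at infinity. Hence it is integrable, and again by a rotation and a dilation,
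\begin{equation}\label{eq:K}
\|K_{\sigma,h}\|_1=M_\sigma|h|^\sigma,\qquad\widehat{K_{\sigma,h}}=e_h|\xi|^{-\sigma},
\end{equation}
with a finite constant $M_\sigma$.

We use the following textbook results.
\begin{itemize}
\item \emph{Riesz--Thorin} \cite[Ch.~V]{SW}. If a linear map between Lebesgue spaces has bounds $N_1$ from $L^1$ to $L^1$ and $N_2$ from $L^2$ to $L^2$, then it has the bound $N_1^{1-2/p}N_2^{2/p}$ from $L^{p'}$ to $L^{p'}$ for $2\le p<\infty$.
\item \emph{Hardy--Littlewood--Sobolev} \cite[Ch.~V]{St}. Convolution with $R_\sigma$ is bounded from $L^m$ to $L^\ell$ if $1<m<\ell<\infty$ and $1/\ell=1/m-\sigma/n$.
\item \emph{Sobolev} \cite[Thm.~6.5]{DPV}. The space $W^{\alpha,2}(\R^n)$ embeds into $L^p(\R^n)$ for $2\le p\le2n/(n-2\alpha)$.
\end{itemize}

\section{Analysis of the projection}\label{sec:proj}

For $F\in\cH$ define $PF$ by
\begin{equation}\label{eq:P}
\widehat{PF}(\xi,h):=e_h(\xi)\Phi_F(\xi),\qquad
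\Phi_F(\xi):=\frac{1}{c_\alpha|\xi|^{2\alpha}}\int\hat F(\xi,k)\,e_{-k}(\xi)\frac{dk}{|k|^{n+2\alpha}}.
\end{equation}
For fixed $\xi\ne0$ this is, by \eqref{eq:c}, the orthogonal projection in $L^2(|h|^{-n-2\alpha}dh)$ onto the multiples of $h\mapsto e_h(\xi)$. By Plancherel's theorem, $P$ is therefore an orthogonal projection in $\cH$, and $PDu=Du$ for $u\in W^{\alpha,2}(\R^n)$.

Throughout this section,
\[
\gamma:=\tfrac12\min\{\alpha,1-\alpha\},\qquad|s-\alpha|\le\gamma/2,\qquad2\le p<\infty.
\]

\begin{lem}\label{lem:P}
There is $M=M(n,\alpha)\ge1$ such that, with
\[
\kappa=\kappa(s,p):=M^{1-2/p}\Big(\frac{c_sc_{s'}}{c_\alpha^2}\Big)^{1/p},
\]
we have
\[
\nn{PG}_{s',p'}\le\kappa\nn{G}_{s',p'}\quad(G\in\cT),\qquad
\nn{PF}_{s,p}\le\kappa\nn{F}_{s,p}\quad(F\in\cH).
\]
\end{lem}

\begin{proof}
The second bound follows from the first by \eqref{eq:dual}, because $P$ is self-adjoint. Since $|h|^{-s'}\cT=\cT$ is dense in $L^1(\mu)\cap L^2(\mu)$, the Riesz--Thorin theorem reduces the first bound to the cases $p'=2$ and $p'=1$.

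For $p'=2$, the Cauchy--Schwarz inequality and \eqref{eq:c} give
\[
\int|\widehat{PG}(\xi,h)|^2\frac{dh}{|h|^{n+2s'}}
=c_{s'}|\xi|^{2s'}|\Phi_G(\xi)|^2
\le\frac{c_sc_{s'}}{c_\alpha^2}\int|\hat G(\xi,k)|^2\frac{dk}{|k|^{n+2s'}},
\]
and we integrate in $\xi$.

For $p'=1$, note that by \eqref{eq:K} the symbol $e_he_{-k}|\xi|^{-2\alpha}$ in \eqref{eq:P} is the Fourier transform of
\[
L_{h,k}:=K_{\alpha+\gamma,h}*K_{\alpha-\gamma,-k}=K_{\alpha-\gamma,h}*K_{\alpha+\gamma,-k}.
\]
Young's inequality yields
\[
\|L_{h,k}\|_1\le M_{\alpha+\gamma}M_{\alpha-\gamma}\,|h|^\alpha|k|^\alpha\min\Big\{\frac{|h|}{|k|},\frac{|k|}{|h|}\Big\}^{\gamma}.
\]
As $|s'-\alpha|\le\gamma/2$, integrating separately over $|h|<|k|$ and $|h|>|k|$ gives
\[
\int\|L_{h,k}\|_1\frac{dh}{|h|^{n+s'}}\le c_\alpha M|k|^{2\alpha-s'}
\]
for some $M=M(n,\alpha)\ge1$. Consequently,
\[
\nn{PG}_{s',1}\le\frac1{c_\alpha}\iint\|L_{h,k}\|_1\|G(\cdot,k)\|_1\frac{dk}{|k|^{n+2\alpha}}\frac{dh}{|h|^{n+s'}}\le M\nn{G}_{s',1}.\qedhere
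\]
\end{proof}

The next lemma will control the last term in \eqref{eq:fixed}. Fix $\eta$ in the Schwartz class $\cS(\R^n)$ such that $\hat\eta$ has compact support and equals $1$ near the origin.

\begin{lem}\label{lem:test}
If $F\in\cH$ and $|\langle F,D\phi\rangle|\le N[\phi]_{s',p'}$ for all $\phi\in C_0^\infty(\R^n)$, then $\nn{PF}_{s,p}\le2\|\eta\|_1\kappa N$.
\end{lem}

\begin{proof}
The semi-norms $[\,\cdot\,]_{\alpha,2}$ and $[\,\cdot\,]_{s',p'}$ are continuous on $\cS(\R^n)$, so the hypothesis extends to Schwartz functions. Let $G\in\cT$. Then $\Phi_G$ is smooth away from the origin, and we can define $\theta_j,\phi_j\in\cS(\R^n)$ by
\[
\hat\theta_j(\xi):=\hat\eta(\xi/j)-\hat\eta(j\xi),\qquad\hat\phi_j:=\hat\theta_j\Phi_G.
\]
We have $D\phi_j(\cdot,h)=\theta_j*PG(\cdot,h)$. Hence $D\phi_j\to PG$ in $\cH$ by dominated convergence, and $[\phi_j]_{s',p'}\le2\|\eta\|_1\nn{PG}_{s',p'}$ by Young's inequality. By Lemma~\ref{lem:P},
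\[
|\langle PF,G\rangle|=\lim_{j\to\infty}|\langle F,D\phi_j\rangle|\le2\|\eta\|_1\kappa N\nn{G}_{s',p'},
\]
and \eqref{eq:dual} applies.
\end{proof}

Now put $b:=1-\lambda^3a$ and $\nu:=\sqrt{1-\lambda^4}$. By \eqref{eq:ellip},
\[
|b|^2=1-2\lambda^3\operatorname{Re}a+\lambda^6|a|^2\le\nu^2<1.
\]
Since $\kappa$ is continuous and $\kappa(\alpha,2)=1$, there is $\eps_0\in(0,\gamma/2]$, depending only on $\lambda,n,\alpha$, such that
\begin{equation}\label{eq:small}
\nu\,\kappa(s,p)<1\qquad\text{whenever }|s-\alpha|<\eps_0\text{ and }2\le p<2+\eps_0.
\end{equation}

\begin{prop}\label{prop:main}
Suppose $\nu\kappa(s,p)<1$. If $u\in W^{\alpha,2}(\R^n)$ satisfies
\begin{equation}\label{eq:hyp}
|\cE_{\alpha,A}(u,\phi)|\le N[\phi]_{s',p'}\qquad(\phi\in C_0^\infty(\R^n)),
\end{equation}
then $[u]_{s,p}\lesssim N$.
\end{prop}

\begin{proof}
Let $\Pi F:=P(bF)$ and $V:=\lambda^3P(aDu)$. Lemma~\ref{lem:test} gives $\nn{V}_{s,p}\lesssim N$, and
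\[
Du=PDu=\Pi Du+V.
\]
The norm of $\Pi$ on $\cH$ is at most $\nu<1$, so $Du=\sum_{j\ge0}\Pi^jV$ with convergence in $\cH$. By Lemma~\ref{lem:P} we have $\nn{\Pi^jV}_{s,p}\le(\nu\kappa)^j\nn{V}_{s,p}$. Pairing the series with $G\in\cT$ and using \eqref{eq:dual}, we obtain
\[
[u]_{s,p}\le\frac{\nn{V}_{s,p}}{1-\nu\kappa}\lesssim N.\qedhere
\]
\end{proof}

\section{Weak solutions of elliptic equations}\label{sec:ell}

Fix $\beta\in(0,1)$ and $B\in L^\infty(\R^n\times\R^n)$, and define $\cE_{\beta,B}$ as in \eqref{eq:form}. Following \cite{KMS,ABES}, we consider
\begin{equation}\label{eq:eq}
\cL_{\alpha,A}u=\cL_{\beta,B}g+f.
\end{equation}

\begin{defn}
Let $f,g$ be locally integrable, with $\cE_{\beta,B}(g,\phi)$ absolutely convergent for each $\phi\in C_0^\infty(\R^n)$. We call $u\in W^{\alpha,2}(\R^n)$ a \emph{weak solution} of \eqref{eq:eq} if for all such $\phi$,
\[
\cE_{\alpha,A}(u,\phi)=\cE_{\beta,B}(g,\phi)+\int f\,\overline\phi\,dx.
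\]
\end{defn}

\subsection{Estimates for the data}

To verify \eqref{eq:hyp} we need two embeddings. The first is the fractional Sobolev inequality. The second is \cite[Lem.~4.4]{ABES}, where it is proved by a maximal function argument. We obtain both from the kernels in \eqref{eq:K}.

\begin{lem}\label{lem:data}
Let $0<s'<1$, $2\le p<\infty$ and $\phi\in C_0^\infty(\R^n)$. Then
\[
\|\phi\|_{r'}\lesssim[\phi]_{s',p'},\qquad\text{where }\frac1r=\frac1p+\frac{s'}n.
\]
If moreover $2\beta<s'$, then
\[
\bigg\|\int|D\phi(\cdot,h)|\frac{dh}{|h|^{n+2\beta}}\bigg\|_{q'}\lesssim[\phi]_{s',p'},\qquad\text{where }\frac1q=\frac1p+\frac{s'-2\beta}n.
\]
\end{lem}

\begin{proof}
Define $w$ by $\hat w=|\xi|^{s'}\hat\phi$. We first recover the classical estimate (compare \cite[Ch.~V, \S5]{St})
\begin{equation}\label{eq:w}
\|w\|_{p'}\lesssim[\phi]_{s',p'}.
\end{equation}
For $G$ with $\nn{G}_{s',1}<\infty$ put
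\[
SG:=\int K_{s',-k}*G(\cdot,k)\frac{dk}{|k|^{n+2s'}},\qquad\text{so}\qquad
\widehat{SG}=|\xi|^{-s'}\int\hat G(\xi,k)\,e_{-k}(\xi)\frac{dk}{|k|^{n+2s'}}.
\]
The first formula and \eqref{eq:K} give $\|SG\|_1\le M_{s'}\nn{G}_{s',1}$. The second, together with the Cauchy--Schwarz inequality and \eqref{eq:c}, gives $\|SG\|_2\le c_{s'}^{1/2}\nn{G}_{s',2}$. Since $SD\phi=c_{s'}w$, the Riesz--Thorin theorem yields \eqref{eq:w}.

Now $w\in L^1\cap L^\infty$ and $\phi=R_{s'}*w$. As $s'<1\le n/p'$, the first claim follows from \eqref{eq:w} and the Hardy--Littlewood--Sobolev inequality.

For the second claim we have $D\phi(\cdot,h)=K_{s',h}*w$, and therefore
\[
\int|D\phi(\cdot,h)|\frac{dh}{|h|^{n+2\beta}}\le J*|w|,\qquad J(x):=\int|K_{s',h}(x)|\frac{dh}{|h|^{n+2\beta}}.
\]
For $x\ne0$ the integral $J(x)$ converges: at $h=0$ because $2\beta<1$, at $h=-x$ because $s'>0$, and at infinity because $\beta>0$. The function $J$ is radial and homogeneous of degree $s'-2\beta-n$, hence a multiple of $R_{s'-2\beta}$. We conclude as before.
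\end{proof}

\subsection{The global result}

\begin{thm}[{\cite[Thm.~4.6]{ABES}}]\label{thm:main}
There is $\eps=\eps(\lambda,n,\alpha,\beta)>0$ such that the following holds for all $s\in(\alpha,1)$ and $p\ge2$ with $s-\alpha<\eps$ and $p-2<\eps$. Let $u\in W^{\alpha,2}(\R^n)$ be a weak solution of \eqref{eq:eq}, where
\[
f\in L^r(\R^n),\qquad\frac1r=\frac1p+\frac{2\alpha-s}n,
\]
and one of the following holds:
\begin{enumerate}
\item[(i)] $2\beta<\alpha$ and $g\in L^q(\R^n)$ with $\frac1q=\frac1p+\frac{2\alpha-2\beta-s}n$;
\item[(ii)] $0\le2\beta-\alpha<1$ and $g\in W^{2\beta-2\alpha+s,p}(\R^n)$.
\end{enumerate}
Then $u\in W^{s,p}(\R^n)$. With $\|g\|$ the norm of $g$ in the respective space,
\[
\|u\|_{s,p}\lesssim\|u\|_{\alpha,2}+\|f\|_r+\|B\|_\infty\|g\|.
\]
\end{thm}

\begin{proof}
Choose $\eps\le\eps_0$ so small that $p\le2n/(n-2\alpha)$, that $2\beta<s'$ in case (i), and that $0<2\beta-s'<1$ in case (ii). Let $\phi\in C_0^\infty(\R^n)$. By Lemma~\ref{lem:data},
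\[
\Big|\int f\,\overline\phi\,dx\Big|\lesssim\|f\|_r[\phi]_{s',p'}.
\]
In case (i), the bound $|g(x)-g(y)|\le|g(x)|+|g(y)|$, symmetry and the same lemma give
\[
|\cE_{\beta,B}(g,\phi)|\le2\|B\|_\infty\int|g(x)|\int|D\phi(x,h)|\frac{dh}{|h|^{n+2\beta}}\,dx\lesssim\|B\|_\infty\|g\|_q[\phi]_{s',p'}.
\]
In case (ii), H\"older's inequality in $L^p(\mu)$ gives, as in \cite{ABES},
\[
|\cE_{\beta,B}(g,\phi)|\le\|B\|_\infty[g]_{2\beta-s',p}[\phi]_{s',p'}.
\]
Thus \eqref{eq:hyp} holds with $N\lesssim\|f\|_r+\|B\|_\infty\|g\|$. By \eqref{eq:small} and Proposition~\ref{prop:main},
\begin{equation}\label{eq:hom}
[u]_{s,p}\lesssim\|f\|_r+\|B\|_\infty\|g\|.
\end{equation}
Finally, $\|u\|_p\lesssim\|u\|_{\alpha,2}$ by the Sobolev embedding.
\end{proof}

\subsection{Comparison with the earlier proof}

Estimate \eqref{eq:hom} is slightly stronger than the one stated in \cite{ABES}, since $u$ does not occur on its right-hand side. The dependence on the ellipticity is also explicit. The function $\log(c_sc_{s'}/c_\alpha^2)$ is smooth and even in $s-\alpha$ and vanishes at $s=\alpha$, while $\log\nu\le-\lambda^4/2$. Hence there is $c=c(n,\alpha)>0$ such that Proposition~\ref{prop:main} applies whenever
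\[
|s-\alpha|\le c\lambda^2,\qquad0\le p-2\le c\lambda^4.
\]
We make no claim that this range is optimal.

\begin{rem}
The local results of \cite[Sec.~5]{ABES} require right-hand sides in the dual of the inhomogeneous space $W^{s',p'}(\R^n)$. These are covered as well. Suppose that $s\ge\alpha$ and that \eqref{eq:hyp} holds only with $\|\phi\|_{s',p'}$ in place of $[\phi]_{s',p'}$; by density it then holds on $\cS(\R^n)$. Minkowski's and H\"older's inequalities give $\|\phi-\eta*\phi\|_{s',p'}\lesssim[\phi]_{s',p'}$. The Hausdorff--Young inequality and \eqref{eq:w} give
\[
[\eta*\phi]_{\alpha,2}=c_\alpha^{1/2}\big\||\xi|^{\alpha-s'}\hat\eta\,\hat w\big\|_2\lesssim\|\hat w\|_p\lesssim[\phi]_{s',p'}.
\]
So \eqref{eq:hyp} holds as stated, with a multiple of $N+[u]_{\alpha,2}$ in place of $N$.
\end{rem}

\section{An application to parabolic equations}\label{sec:par}

Let $A(t,x,y)$ be jointly measurable and satisfy \eqref{eq:ellip}, and let $f\in L^2(0,T;L^2)$. Spatial function spaces are over $\R^n$, and a star denotes the anti-dual. By Lions' theorem \cite[Ch.~XVIII]{DL}, the problem
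\begin{equation}\label{eq:cauchy}
\partial_tu+\cL_{\alpha,A(t)}u=f,\qquad u(0)=0,
\end{equation}
has a unique solution $u\in H^1(0,T;(W^{\alpha,2})^*)\cap L^2(0,T;W^{\alpha,2})$, and $u\in C([0,T];L^2)$.

As in \cite{DZ,ABES}, we pass to the real line with an exponential weight. The hidden coercivity used in those papers and the anisotropic Besov spaces of \cite{ABES} are not needed, because the time derivative only contributes a multiplier of modulus at most one.

\begin{thm}[{\cite[Thm.~6.3]{ABES}}]
There are $\sigma>s>\alpha$ and $p>2$, depending only on $\lambda,n,\alpha$, such that the solution of \eqref{eq:cauchy} belongs to $H^1(0,T;(W^{\sigma',2})^*)\cap L^2(0,T;W^{\sigma,2})$ and satisfies
\[
\|u\|_{W^{s/(2\alpha),p}(0,T;L^p)}+\|u\|_{L^p(0,T;W^{s,p})}\lesssim e^T\|f\|_{L^2(0,T;L^2)}.
\]
\end{thm}

\begin{proof}
Put $A:=1$ and $f:=0$ for $t\notin(0,T)$. Extend $u$ by zero for $t<0$, and by $\hat u(t):=e^{-c_\alpha(t-T)|\xi|^{2\alpha}}\hat u(T)$ for $t>T$. The extension is continuous with values in $L^2$. Hence $v:=e^{-t}u\in L^2(\R;W^{\alpha,2})$ solves
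\[
\partial_tv+v+\cL_{\alpha,A(t)}v=g:=e^{-t}f\qquad\text{on }\R.
\]
From now on all norms include an integration in $t$, the operator $P$ acts for each fixed $t$, and Fourier transforms are taken in $(t,x)$, with dual variables $(\omega,\xi)$. Since $\lambda^3a=1-b$, the equation reads
\begin{equation}\label{eq:Z}
Z\hat v=\lambda^3\hat g+c_\alpha|\xi|^{2\alpha}\Phi_{bDv},\qquad Z:=\lambda^3(1+2\pi i\omega)+c_\alpha|\xi|^{2\alpha}.
\end{equation}
Note that $|Z|$ is comparable to $1+|\omega|+|\xi|^{2\alpha}$. Multiplying by $e_h/Z$, we find
\[
Dv=QP(bDv)+Dv_0,
\]
where $\hat v_0:=\lambda^3\hat g/Z$ and $Q$ is the Fourier multiplier with symbol $c_\alpha|\xi|^{2\alpha}/Z$. This symbol has modulus at most one.

Let $\sigma:=\alpha+\eps_0/2$. Then $\sigma<\min\{1,2\alpha\}$, and \eqref{eq:c} gives $\nn{Dv_0}_{\sigma,2}\lesssim\|g\|_2$. Summing the series from Proposition~\ref{prop:main} with $Q\Pi$ in place of $\Pi$, we get $\nn{Dv}_{\sigma,2}\lesssim\|g\|_2$. By Lemma~\ref{lem:P},
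\[
c_\sigma^{1/2}\big\||\xi|^\sigma\Phi_{bDv}\big\|_2=\nn{P(bDv)}_{\sigma,2}\lesssim\|g\|_2.
\]
Inserting this into \eqref{eq:Z} yields
\begin{equation}\label{eq:Zv}
\big\|(1+|\xi|)^{-\sigma'}Z\hat v\big\|_2\lesssim\|g\|_2.
\end{equation}
By Plancherel's theorem, $v\in H^1(\R;(W^{\sigma',2})^*)\cap L^2(\R;W^{\sigma,2})$, which proves the first claim.

Since $(1+|\xi|)^{2\alpha}\lesssim|Z|$, \eqref{eq:Zv} also gives $\||Z|^{\sigma/(2\alpha)}\hat v\|_2\lesssim\|g\|_2$. Fix $\alpha<s<\rho<\sigma$, equally spaced, and take $p>2$ so close to $2$ that $|Z|^{(\rho-\sigma)/(2\alpha)}\in L^{2p/(p-2)}(\R^{1+n})$. H\"older's inequality gives $\||Z|^{\rho/(2\alpha)}\hat v\|_{p'}\lesssim\|g\|_2$. Moreover,
\[
|e^{2\pi i(\tau\omega+h\cdot\xi)}-1|\lesssim\big(|\tau|^{\rho/(2\alpha)}+|h|^\rho\big)|Z|^{\rho/(2\alpha)}.
\]
So the Hausdorff--Young inequality yields $\|v\|_p\lesssim\|g\|_2$ and
\[
\|v(\cdot+\tau,\cdot+h)-v\|_p\lesssim\min\big\{1,|\tau|^{\rho/(2\alpha)}+|h|^\rho\big\}\|g\|_2.
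\]
Integrate the $p$-th power against $|h|^{-n-sp}dh$ with $\tau=0$, and against $|\tau|^{-1-sp/(2\alpha)}d\tau$ with $h=0$. Both integrals converge because $0<s<\rho$. This bounds $v$ in the two required norms by $\|g\|_2\le\|f\|_2$.

Finally, on $[0,T]$ we have $u=e^tv$ and $|e^{t_1}-e^{t_2}|\le e^T\min\{1,|t_1-t_2|\}$. As $0<s/(2\alpha)<1$, the estimate passes to $u$ with the factor $e^T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, \emph{Nonlocal self-improving properties: a functional analytic approach}, Tunisian J. Math. \textbf{1} (2019), 151--183. Statement numbers refer to arXiv:1707.06294.

\bibitem{BR} R.~F.~Bass and H.~Ren, \emph{Meyers inequality and strong stability for stable-like operators}, J. Funct. Anal. \textbf{265} (2013), 28--48.

\bibitem{Bo} B.~Bojarski, \emph{Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. \textbf{43(85)} (1957), 451--503.

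\bibitem{DL} R.~Dautray and J.-L.~Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{DZ} D.~Dier and R.~Zacher, \emph{Non-autonomous maximal regularity in Hilbert spaces}, J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem{Gr} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. \textbf{283} (1989), 679--687.

\bibitem{KMS} T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal self-improving properties}, Anal. PDE \textbf{8} (2015), 57--114.

\bibitem{LS} H.-S.~Lee and K.~Song, \emph{Self-improving properties for the fractional $p$-Laplacian via nonlinear commutators}, arXiv:2606.26610.

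\bibitem{MS} T.~Mengesha and A.~J.~Salgado, \emph{Self-improving properties for a class of elliptic and parabolic equations on bounded domains}, arXiv:2606.06677.

\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{Sch} A.~Schikorra, \emph{Nonlinear commutators for the fractional $p$-Laplacian and applications}, Math. Ann. \textbf{366} (2016), 695--720.

\bibitem{Sn} I.~Ya.~\v{S}ne\u{\i}berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), 214--229.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

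\bibitem{YLKS} S.~Yeepo, W.~Lewkeeratiyutkul, S.~Khomrutai and A.~Schikorra, \emph{On the Calderon--Zygmund property of Riesz-transform type operators arising in nonlocal equations}, arXiv:2007.04173.

\end{thebibliography}

\end{document}
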